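\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\H{\mathcal H}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\title{A short proof of the Sard conjecture\\ on Martinet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a totally nonholonomic distribution of rank two in dimension three.
Belotto da Silva and Rifford showed that the singular horizontal paths issued
from one point reach a set of zero area in two cases: when the Martinet surface
is smooth, and when the distribution is analytic and tangent to the singular set
of that surface. We deduce both theorems from one integrability criterion, which
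comes from the area and coarea formulas. No resolution of singularities is
needed. Analyticity serves only to bound the number of points where a line
crosses the Martinet surface.
\end{abstract}

\section{Introduction}\label{Intro}

Let $\Delta$ be a smooth distribution of rank two on a connected
three-dimensional manifold $M$. We suppose that it is totally nonholonomic: the
vector fields of a local frame of $\Delta$, together with their iterated
brackets, span the tangent space at each point. A path $\gamma:[0,1]\to M$ is
horizontal if it is absolutely continuous and $\dot\gamma(t)\in\Delta(\gamma(t))$
for almost every $t$. The horizontal paths with square integrable derivative
which start at a point $x$ form a Hilbert manifold, and the critical points of
the end-point mapping $\gamma\mapsto\gamma(1)$ are called singular. We write
$\mathcal X^x$ for the set of their end-points. The books
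\cite{montgomery02,riffordbook} provide the background.\\

A non-constant singular path never leaves the Martinet surface
$$
\Sigma:=\Bigl\{p\in M \,\vert\, \Delta(p)+[\Delta,\Delta](p)\neq T_pM\Bigr\}
$$
(see Proposition \ref{PROPsing}). The relevant form of the Sard conjecture in
dimension three is therefore $\H^2(\mathcal X^x)=0$, where $\H^2$ is the
$2$-dimensional Hausdorff measure. Zelenko and Zhitomirskii \cite{zz95} settled
the generic case by studying the foliation that $\Delta$ cuts on $\Sigma$.
Belotto da Silva and Rifford \cite{br18} then obtained two theorems which do not
require genericity. Our aim is to give a short proof of both. Here is the first.

\begin{theorem}\label{THMsmooth}
If $\Sigma$ is a smooth submanifold of $M$, then $\H^2(\mathcal X^x)=0$ for all
$x\in M$.
\end{theorem}

In the second theorem, $M$ and $\Delta$ are real-analytic and $\Sigma$ may be
singular. We use the terminology of \cite{br18}. The Martinet surface is regarded
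as an analytic space $\Sigma_\Delta$, given locally by a reduced equation $h=0$,
and $\Sing(\Sigma_\Delta)$ is the closed set given locally by $h=0$, $dh=0$. This
set is stratified into a locally finite set of points $\Gamma_0$ and a locally
finite union $\Gamma_1$ of one-dimensional analytic submanifolds. Its tangent
space at $p$ means $\{0\}$ for $p\in\Gamma_0$ and $T_p\Gamma_1$ for
$p\in\Gamma_1$.

\begin{theorem}\label{THManalytic}
Suppose that $M$ and $\Delta$ are analytic and that
\begin{equation}\label{ASS}
T_p\Sing(\Sigma_\Delta)\subset\Delta(p)\qquad\forall p\in\Sing(\Sigma_\Delta).
\end{equation}
Then $\H^2(\mathcal X^x)=0$ for all $x\in M$.
\end{theorem}

In particular, the conclusion holds when the singularities of $\Sigma_\Delta$ are
isolated.\\

The proofs in \cite{br18} follow the area of a set under the flow of a vector
field tangent to the foliation. For Theorem \ref{THManalytic}, the area form and
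the vector field have to be tracked through a resolution of singularities of
$\Sigma$ in manifolds with corners. Belotto da Silva, Figalli, Parusi\'nski and
Rifford \cite{bfpr22} later removed assumption (\ref{ASS}) and proved that
$\mathcal X^x$ has dimension at most one. Their proof uses resolution of
singularities of surfaces and of planar vector fields, as well as a regularity
theorem for transition maps.

Our argument takes place on $\Sigma$ itself. Write $\Delta=\ker\alpha$. The leaves
of bounded length issued from a curve $C\subset\Sigma$ sweep a weighted area which
is at most a constant times the flux $\int_C|\alpha|$. A leaf which converges to a
zero of a positive function $f$ crosses every small level curve of $f$. If the
$2$-form $\alpha\wedge df/f$ is integrable on $\Sigma$, some of these curves have
arbitrarily small flux, so the convergent leaves of finite length fill a null set.
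For Theorem \ref{THMsmooth} we take for $f$ the norm of the restriction of
$\alpha$ to $\Sigma$. For Theorem \ref{THManalytic} we also take the distance to a
singular stratum, and integrability reduces to that of $1/|y|$ near the origin of
$\R^2$.

Several of these ideas have precedents. The identity (\ref{EQdalpha}) below is an
invariant form of the divergence estimate discovered in \cite{br18} and extended
to higher dimensions in \cite{bpr25}. Transverse lengths are compared along leaves
in \cite{bfpr22}. The closest precedent for our use of level curves is the work of
Belotto da Silva, Parusi\'nski and Rifford \cite{bprminimal} on the minimal rank
Sard conjecture. There, sets are carried along leaves to transverse sections lying
in the level sets of a function, and the sections are built with subanalytic
geometry. We select our curves by the classical length--area argument, as in the
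Courant--Lebesgue lemma. What we add is the criterion of Lemma \ref{LEMcriterion}
and the observation that it applies directly at singular points of $\Sigma$.\\

We do not recover the stronger theorem of \cite{bfpr22}, and an example shows
where (\ref{ASS}) enters. If $\Delta$ is spanned on $\R^3$ by $\partial_{x_1}$ and
$\partial_{x_2}+\frac12x_1^2x_2\,\partial_{x_3}$, then $\Sigma=\{x_1x_2=0\}$ and
its singular set, the $x_3$-axis, is transverse to $\Delta$. Every leaf is a
half-line ending on that axis, where a singular path may switch to another sheet.
Infinitely many switches of this kind are the mechanism behind the smooth
counterexample of Lerario, Rizzi and Tiberio \cite{lrt26} to the Sard conjecture
in dimension four.\\

Section \ref{SECsmooth} contains the criterion and the proof of Theorem
\ref{THMsmooth}. In Section \ref{SECanalytic} we check the criterion along the
singular set and obtain Theorem \ref{THManalytic}. The appendix recalls why
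singular paths lie in $\Sigma$.

\section{Proof of Theorem \ref{THMsmooth}}\label{SECsmooth}

Fix a complete Riemannian metric on $M$; the $\H^2$-null sets do not depend on this
choice. Locally, $\Delta$ is the kernel of a smooth $1$-form $\alpha$ of norm one.
This form is unique up to a sign, which will play no role. If $\nu$ is the vector
field dual to $\alpha$, then $\beta:=d\alpha(\nu,\cdot)$ is a smooth $1$-form
defined on all of $M$. Since $\alpha([X,Y])=-d\alpha(X,Y)$ for sections $X,Y$ of
$\Delta$, the set $\Sigma$ is the closed set where $d\alpha$ vanishes on
$\Delta\times\Delta$. Hence
\begin{equation}\label{EQdalpha}
d\alpha=\alpha\wedge\beta\qquad\mbox{at every point of }\Sigma,
\end{equation}
because both sides vanish on $\Delta\times\Delta$ and both give $\beta$ when
contracted with $\nu$.

In order to treat the two theorems together, we fix a closed set $N\subset\Sigma$
such that $\Sigma\setminus N$ is a smooth surface, possibly empty. Let $\theta$ be
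the restriction of $\alpha$ to the tangent planes of that surface, and set
$$
T:=\Bigl\{p\in\Sigma\setminus N\,\vert\,\theta_p=0\Bigr\},\qquad
S:=\Sigma\setminus(N\cup T).
$$
The set $S$ is open in $\Sigma$ and is foliated by the integral curves of
$\ker\theta=\Delta\cap TS$, which we call leaves. A horizontal path contained in
$S$ stays in one leaf. We equip $S$ with the measure $\mu:=|\theta|\,\H^2$, which
has the same null sets as $\H^2$. For a $1$-form on a curve or a $2$-form on $S$,
the notation $\int|\cdot|$ means the integral of the associated density, so no
orientation is needed.

Given a one-dimensional submanifold $C\subset S$ and $L>0$, let $C^L$ be the set of
points joined to $C$ by an arc of a leaf of length less than $L$.

\begin{lemma}\label{LEMsweep}
Let $U\subset M$ be relatively compact and let $L>0$. There is a constant $A$ such
that every one-dimensional submanifold $C\subset S\cap U$ satisfies
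$$
\mu\bigl(C^L\bigr)\leq A\int_C|\alpha|.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMsweep}]
By completeness, $|\beta|$ is bounded by some $K$ on the $L$-neighborhood of $U$.
We take $A=2Le^{KL}$. After removing countably many points, whose leaves form a
null set, $C$ is a countable disjoint union of open arcs. So we may assume that $C$
is one arc, parametrized by $c:I\to C$.

Choose one of the two continuous orientations of the leaves along $c$. Let
$F(\sigma,s)$ be the point reached from $c(\sigma)$ by following its leaf in the
positive direction for a length $s$. The map $F$ is defined and smooth on an open
subset $D$ of $I\times[0,L)$. Set $a:=\alpha(\partial_\sigma F)$. Since
$\alpha(\partial_sF)=0$, identity (\ref{EQdalpha}) gives
$$
\partial_sa=d\alpha(\partial_sF,\partial_\sigma F)=-\beta(\partial_sF)\,a,
\qquad\mbox{hence}\qquad
|a(\sigma,s)|\leq e^{KL}\,\bigl|\alpha(\dot c(\sigma))\bigr|.
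$$
As $\partial_sF$ is a unit vector spanning $\ker\theta$, the number $|a|$ is the
product of $|\theta|\circ F$ and the Jacobian of $F$. By the area formula,
$$
\mu(F(D))\leq\int_D|a|\,d\sigma\,ds\leq Le^{KL}\int_C|\alpha|.
$$
The sets $F(D)$ given by the two orientations cover $C^L$.
\end{proof}

Let us call a set $B\subset N\cup T$ \emph{negligible} if the initial points of the
horizontal paths $\gamma:[0,1]\to\Sigma$ with
\begin{equation}\label{EQlanding}
\gamma([0,1))\subset S\qquad\mbox{and}\qquad\gamma(1)\in B
\end{equation}
form an $\H^2$-null set. A countable union of negligible sets is negligible. Both
theorems rest on the following criterion.

\begin{lemma}\label{LEMcriterion}
Let $U\subset M$ be open and relatively compact, and let
$f:\Sigma\cap U\to[0,\infty)$ be a continuous function which is smooth and positive
on $S\cap U$. If
\begin{equation}\label{EQcriterion}
\int_{S\cap U}\frac{|\alpha\wedge df|}{f}<\infty,
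\end{equation}
then $B:=\{f=0\}$ is negligible.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMcriterion}]
Set $C_r:=\{p\in S\cap U\,\vert\,f(p)=r\}$. By Sard's theorem, almost every $r>0$ is
a regular value of $f$ on $S\cap U$. By the coarea formula, the integral in
(\ref{EQcriterion}) equals
$$
\int_0^\infty\left(\int_{C_r}|\alpha|\right)\frac{dr}{r}.
$$
Since $dr/r$ is not integrable at $0$, there are positive regular values $r_n\to0$
with $\int_{C_{r_n}}|\alpha|\to0$. For each $L\in\N$, Fatou's lemma and Lemma
\ref{LEMsweep} show that the set $E_L:=\liminf_nC_{r_n}^L$ satisfies
$$
\mu(E_L)\leq\liminf_{n\to\infty}\mu\bigl(C_{r_n}^L\bigr)=0.
$$
Now let $\gamma$ be a horizontal path satisfying (\ref{EQlanding}), and let
$L\in\N$ exceed its length. For $t<1$ close to $1$, the function $f(\gamma(t))$ is
defined, continuous and positive, and it tends to $0$ as $t\to1$. Thus
$\gamma([0,1))$, which lies in one leaf, meets $C_{r_n}$ for all large $n$. This
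means that $\gamma(0)\in E_L$. The union of the sets $E_L$ is null, so $B$ is
negligible.
\end{proof}

Our first application is to the tangency set.

\begin{lemma}\label{LEMtangency}
The set $T$ is negligible, and $\H^2(T)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMtangency}]
Cover $T$ by countably many open sets $U$ whose closures are compact and disjoint
from $N$. Taking them small, we may assume that in each of them $\Delta$ has a
frame $X^1,X^2$ and $\Sigma$ is the zero set of a smooth submersion $w$. It is
enough to consider $T\cap U$.

Take $f:=|\theta|$, whose zero set in $\Sigma\cap U$ is $T\cap U$. As the norm of a
smooth form, $f$ is locally Lipschitz on $\Sigma\setminus N$, and it is smooth on
$S$. By compactness of $\Sigma\cap\overline U$, the set $S\cap U$ has finite area
and $|df|$ is bounded on it. Since $|\theta\wedge df|\leq f\,|df|$, condition
(\ref{EQcriterion}) holds and $T\cap U$ is negligible.

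For the second assertion, let $\mathfrak g$ be the space of smooth vector fields $Y$
on $U$ such that $Y\cdot w=0$ at $\H^2$-almost every point of $T\cap U$. It contains
$X^1$ and $X^2$. Let $Y,Y'\in\mathfrak g$. A smooth function on a surface has zero
differential at almost every one of its zeros, since the other zeros form a curve.
So at almost every $p\in T\cap U$, the differential of $Y\cdot w$ vanishes on
$T_p\Sigma$, and moreover $Y'(p)\in T_p\Sigma$. Hence $Y'\cdot(Y\cdot w)=0$ almost
everywhere on $T\cap U$, and by symmetry $[Y,Y']\in\mathfrak g$. Consequently, at
almost every point of $T\cap U$, the fields $X^1,X^2$ and their countably many
iterated brackets are all tangent to $\Sigma$. By total nonholonomicity there is no
such point, so $\H^2(T\cap U)=0$.
\end{proof}

\begin{proposition}\label{PROPreduction}
If $N$ is negligible and $\H^2(N)=0$, then $\H^2(\mathcal X^x)=0$ for all $x\in M$.
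\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPreduction}]
By Lemma \ref{LEMtangency}, the set $B:=N\cup T$ is negligible and $\H^2$-null. By
Proposition \ref{PROPsing}, each $q\in\mathcal X^x\setminus(B\cup\{x\})$ lies in $S$
and is the initial point of a horizontal path in $\Sigma$ which ends at $x$. If this
path stays in $S$, then $x\in S$ and $q$ lies on the leaf through $x$, which is a
null set. Otherwise we stop the path the first time it leaves $S$. After
reparametrization it satisfies (\ref{EQlanding}), so $q$ lies in the null set given
by the negligibility of $B$.
\end{proof}

Theorem \ref{THMsmooth} follows by taking $N=\emptyset$ when $\Sigma$ is a surface.
In general, $\Sigma$ has no component of dimension three, since $\Delta$ would be
involutive there. We then let $N$ be the union of the components of dimension at
most one. This set is closed and $\H^2$-null, and it is negligible because no path
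in $\Sigma$ joins $S$ to $N$.

\section{Proof of Theorem \ref{THManalytic}}\label{SECanalytic}

Here $M$ and $\Delta$ are analytic, and we keep the notation of Section
\ref{SECsmooth} with $N:=\Sing(\Sigma_\Delta)$. By the implicit function theorem,
$\Sigma\setminus N$ is a smooth surface. By (\ref{ASS}), the closed set $N$ is a
countable union of points and of analytic curves tangent to $\Delta$. These are the
only properties of $N$ that we use. Since $\H^2(N)=0$, Proposition
\ref{PROPreduction} leaves us to show that each of these points and curves is
negligible. We first establish an integral bound, and then apply Lemma
\ref{LEMcriterion}.

\subsection{First part of the proof}

Let $(x_1,x_2,x_3)$ be any analytic coordinates centered at a point of $\Sigma$, and
set $Q:=(-\delta,\delta)^3$. The next lemma is a special case of Gabrielov's uniform
finiteness theorem \cite{gabrielov68}. We include the well-known direct proof, which
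combines Noetherianity with an argument of de la Vall\'ee Poussin \cite{dlvp29}.

\begin{lemma}\label{LEMzeros}
There is an integer $k\geq1$ such that, for all small $\delta>0$, each segment
$(-\delta,\delta)\times\{(x_2,x_3)\}$ of $Q$ either is contained in $\Sigma$ or meets
$\Sigma$ in fewer than $k$ points.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMzeros}]
Near the origin, $\Sigma=\{h=0\}$ with $h$ analytic. Set $h_j:=\partial_{x_1}^jh$. The
ring of germs of analytic functions is Noetherian, so there is $k\geq1$ such that
$$
h_k=a_0h_0+\dots+a_{k-1}h_{k-1}
$$
near the origin, with analytic coefficients bounded by some $K$. Take $\delta$ so
small that this holds on $\overline Q$, that $2\delta\leq1$ and that $2\delta kK<1$.

Suppose that $h$ has $k$ distinct zeros on one of the segments, and let $m_j$ be the
supremum of $|h_j|$ on that segment. By Rolle's theorem, each $h_j$ with $j<k$ has a
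zero on it, so $m_j\leq2\delta\,m_{j+1}$. Thus $m_j\leq2\delta\,m_k$ for all $j<k$,
and the relation above gives $m_k\leq2\delta kK\,m_k$. Hence $m_k=0$, and then
$m_0=0$.
\end{proof}

Set $\rho:=\sqrt{x_2^2+x_3^2}$, and let $S'$ be the open subset of $S\cap Q$ where
$\partial_{x_1}$ is transverse to $S$. The form $dx_2\wedge dx_3$ restricts to zero on
the rest of $S\cap Q$. A segment parallel to the $x_1$-axis through a point of $S'$
is not contained in $\Sigma$. So by Lemma \ref{LEMzeros}, the projection
$(x_2,x_3):S'\to(-\delta,\delta)^2$ is a local diffeomorphism whose fibers have fewer
than $k$ points. Changing variables, we obtain for all small $\delta$
\begin{equation}\label{EQintegral}
\int_{S\cap Q}\frac{|dx_2\wedge dx_3|}{\rho}
\leq k\int_{(-\delta,\delta)^2}\frac{dx_2\,dx_3}{\sqrt{x_2^2+x_3^2}}<\infty.
\end{equation}

\subsection{Second part of the proof}

Let $\Gamma\subset N$ be an analytic curve tangent to $\Delta$, and let $p\in\Gamma$.
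Near $p$, write a nonvanishing analytic tangent field of $\Gamma$ in an analytic frame
of $\Delta$, and extend its two coefficients analytically. This gives a nonvanishing
analytic section of $\Delta$ having $\Gamma$ as an integral curve. By the flow-box
theorem, there are analytic coordinates centered at $p$ in which this section is
$\partial_{x_1}$ and $\Gamma\cap Q=\{\rho=0\}\cap Q$ for small $\delta$.

Take $f:=\rho$. It is smooth and positive on $S\cap Q$, because $\Gamma\subset N$.
Both $\alpha$ and $d\rho$ vanish on $\partial_{x_1}$, so they are combinations of
$dx_2$ and $dx_3$, with bounded coefficients. Therefore $\alpha\wedge d\rho$ is a
bounded multiple of $dx_2\wedge dx_3$, and (\ref{EQcriterion}) follows from
(\ref{EQintegral}). By Lemma \ref{LEMcriterion}, $\Gamma\cap Q$ is negligible.
Countably many such cubes cover $\Gamma$, so $\Gamma$ is negligible.

Finally, let $p$ be any point of $N$. In analytic coordinates centered at $p$, take
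$f:=\sqrt{x_1^2+x_2^2+x_3^2}$. The coefficients of $\alpha\wedge df$ are bounded on
$Q\setminus\{p\}$, so for some constant $K$ we have
$$
\frac{|\alpha\wedge df|}{f}\leq
K\sum_{i<j}\frac{|dx_i\wedge dx_j|}{\sqrt{x_i^2+x_j^2}}\qquad\mbox{on }S\cap Q.
$$
For small $\delta$, each of the three terms is integrable, by (\ref{EQintegral})
applied after a permutation of the coordinates. By Lemma \ref{LEMcriterion}, $\{p\}$
is negligible. Hence $N$ is negligible, and Theorem \ref{THManalytic} is proved.

\appendix

\section{Characterization of singular curves}

Let $X^1,\dots,X^m$ be smooth vector fields spanning $\Delta$, and let $\gamma$ be a
singular path with $\dot\gamma=\sum_iu_iX^i(\gamma)$. We use the standard description
of singular paths by abnormal lifts \cite[Proposition 1.11]{riffordbook}: there is an
absolutely continuous, nowhere vanishing covector field $\psi$ along $\gamma$ which
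annihilates $\Delta$ and solves the adjoint equation. That equation says that, for
every smooth vector field $Y$,
\begin{equation}\label{EQadjoint}
\frac{d}{dt}\bigl\langle\psi(t),Y(\gamma(t))\bigr\rangle
=\sum_{i=1}^mu_i(t)\,\bigl\langle\psi(t),[X^i,Y](\gamma(t))\bigr\rangle
\qquad\mbox{for a.e. }t.
\end{equation}
It has the following classical consequence (see \cite[Example 1.17]{riffordbook}).

\begin{proposition}\label{PROPsing}
A singular horizontal path is either constant or contained in $\Sigma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPsing}]
Take $Y=X^j$ in (\ref{EQadjoint}). The left-hand side vanishes and $\psi(t)$ is a
nonzero multiple of $\alpha$, so $d\alpha(\dot\gamma,X^j)=0$ almost everywhere, for
each $j$. Outside $\Sigma$, the form $d\alpha$ is nondegenerate on $\Delta$. Thus
$\gamma$ is constant on each component of the open set
$\gamma^{-1}(M\setminus\Sigma)$. By continuity, such a component is also closed in
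$[0,1]$. So either there is no component, or $\gamma$ is constant on $[0,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfpr22}
A.~Belotto da Silva, A.~Figalli, A.~Parusi\'nski and L.~Rifford.
Strong Sard conjecture and regularity of singular minimizing geodesics for analytic
sub-Riemannian structures in dimension 3.
{\em Invent. Math.}, 229:395--448, 2022.

\bibitem{bprminimal}
A.~Belotto da Silva, A.~Parusi\'nski and L.~Rifford.
The analytic minimal rank Sard conjecture.
arXiv:2208.01392.

\bibitem{bpr25}
A.~Belotto da Silva, A.~Parusi\'nski and L.~Rifford.
Abnormal singular foliations and the Sard conjecture for generic co-rank one
distributions.
{\em Rev. Mat. Iberoam.}, 41(5):1599--1628, 2025.

\bibitem{br18}
A.~Belotto da Silva and L.~Rifford.
The Sard conjecture on Martinet surfaces.
{\em Duke Math. J.}, 167(8):1433--1471, 2018. arXiv:1608.04122.

\bibitem{gabrielov68}
A.~M.~Gabrielov.
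Projections of semi-analytic sets.
{\em Funct. Anal. Appl.}, 2:282--291, 1968.

\bibitem{lrt26}
A.~Lerario, L.~Rizzi and D.~Tiberio.
A sub-Riemannian endpoint map with no regular values.
arXiv:2609.05991, 2026.

\bibitem{montgomery02}
R.~Montgomery.
{\em A tour of subriemannian geometries, their geodesics and applications}.
Mathematical Surveys and Monographs 91, American Mathematical Society, 2002.

\bibitem{riffordbook}
L.~Rifford.
{\em Sub-Riemannian geometry and optimal transport}.
SpringerBriefs in Mathematics, Springer, 2014.

\bibitem{dlvp29}
C.~de la Vall\'ee Poussin.
Sur l'\'equation diff\'erentielle lin\'eaire du second ordre. D\'etermination d'une
int\'egrale par deux valeurs assign\'ees. Extension aux \'equations d'ordre $n$.
{\em J. Math. Pures Appl.}, 8:125--144, 1929.

\bibitem{zz95}
I.~Zelenko and M.~Zhitomirskii.
Rigid paths of generic 2-distributions on 3-manifolds.
{\em Duke Math. J.}, 79(2):281--307, 1995.

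\end{thebibliography}

\end{document}
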